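\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\spinc}{\mathrm{Spin}^c}
\DeclareMathOperator{\lk}{lk}

\begin{document}
\title{Torelli surgery, $d$-invariants, and alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Afton, Kuzbary and Lidman bounded the change in the Heegaard Floer $d$-invariant of a homology sphere under Torelli surgery by an explicit multiple of word length. We give a simpler proof, with the same constant, which reduces the bound to the signature of an alternating knot in $S^3$. It treats separating twists and bounding pair maps together, and it needs neither twisted correction terms nor correction terms of circle bundles. It also shows that every power of a generator obeys the same bound as the generator.
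\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $S$ be a closed genus $g$ surface in an oriented integral homology sphere $Y$. Each mapping class $\phi$ of $S$ determines a $3$-manifold $Y_{S,\phi}$, in which the two sides of $S$ are reattached using $\phi$. If $\phi$ lies in the \emph{Torelli group} $\mathcal{I}_g$, the kernel of the action on $H_1(S)$, then $Y_{S,\phi}$ is again a homology sphere, and the operation is called \emph{Torelli surgery}. In this way every invariant of homology spheres becomes a function on $\mathcal{I}_g$.

For Heegaard surfaces, these functions were studied by Birman--Craggs \cite{BC} in the case of the Rokhlin invariant and by Morita \cite{Morita} in the case of the Casson invariant. Broaddus--Farb--Putman \cite{BFP} showed that the latter grows at most quadratically in word length. For the $d$-invariant of Ozsv\'ath--Szab\'o \cite{OSabs}, Lidman--Miller--Pinz\'on-Caicedo \cite[Theorem 1.9]{LMPC} found a bound that depends only on $g$ and on the number of separating twists and bounding pair maps in a factorization of $\phi$.

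Afton, Kuzbary and Lidman made that bound explicit. If $\psi$ is a separating twist or a bounding pair map, its twisting curves cut $S$ into two pieces, and we write $k_\psi$ for the smaller of their genera.

\begin{thm}[{\cite[Theorem 1.1]{AKL}}]\label{thm:main}
Suppose that $A$ is a set of separating twists and bounding pair maps generating $\mathcal{I}_g$, with word length $\|\cdot\|_A$, and put $k_A=\max_{\psi\in A}k_\psi$. Then for every genus $g$ surface $S$ embedded in a homology sphere $Y$ and every $\phi\in\mathcal{I}_g$,
\[
|d(Y)-d(Y_{S,\phi})|\le 2\left\lceil\frac{k_A}{2}\right\rceil\|\phi\|_A .
\]
\end{thm}

Generating sets with $k_A=1$ exist by Johnson \cite{Johnson} for $g\geq 3$ and by Powell \cite{Powell} for $g=2$.

The proof in \cite{AKL} has two cases. Each takes an inequality from the arguments of \cite{LMPC} and combines it with a Floer homology calculation for circle bundles over surfaces of arbitrary genus. Separating twists use the bottom correction term of the bundle with Euler number $-1$, computed by Park \cite{Park}. Bounding pair maps use Behrens and Golla's theory of correction terms with twisted coefficients, and their calculation for the trivial bundle \cite[Theorem 6.1]{BG}.

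Our proof uses none of this. The twisting curves of a generator bound a surface $F\subset Y$, which is a disk with bands. We attach a $2$-handle along each band. This moves $F$ into a ball, where it is a standard surface with twisted bands, and there the problem concerns an alternating knot. For sufficiently negative framings, the surgery exact triangle shows that the $2$-handles lose no information about $d(Y)$. The only calculation we import is Ozsv\'ath and Szab\'o's formula for $\pm1$-surgery on an alternating knot.

Exponents play no role in the argument, so it proves the following.

\begin{thm}\label{thm:powers}
Let $\psi_1,\dots,\psi_N$ be separating twists or bounding pair maps on a surface $S$ embedded in a homology sphere $Y$. If $\phi=\psi_1^{n_1}\cdots\psi_N^{n_N}$ with $n_i\in\Z$, then
\[
|d(Y)-d(Y_{S,\phi})|\le \sum_{i=1}^N 2\left\lceil\frac{k_{\psi_i}}{2}\right\rceil .
\]
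\end{thm}

Theorem~\ref{thm:main} follows by taking a shortest word for $\phi$, with all $n_i=\pm1$. Theorem~\ref{thm:powers} also gives an explicit constant in the boundedness theorem \cite[Theorem 1.9]{AKL}, and it removes the factor $|n|$ from \cite[Corollary 1.2]{AKL}:

\begin{cor}\label{cor:knot}
Every knot $K$ in a homology sphere $Y$ satisfies
\[
|d(Y_{1/n}(K))-d(Y)|\le 2\left\lceil \frac{g(K)}{2}\right\rceil \qquad\text{for all } n\in\Z.
\]
\end{cor}
\begin{proof}
Thicken a minimal genus Seifert surface and let $S$ be the boundary. Then $K$ cuts $S$ into two pieces of genus $g(K)$, and $1/n$-surgery on $K$ is Torelli surgery by a power of the twist about $K$.
\end{proof}

\begin{rmk}
For $Y=S^3$, the bound $2\lceil g(K)/2\rceil$ goes back to Rasmussen \cite{Ras}, following an instanton inequality of Fr{\o}yshov \cite{Fro}. The closest precedent for our method is due to Sato \cite[Lemma 3.3]{Sato}, who bounds knot Floer invariants by using full twists of one sign to turn a genus $g$ knot in $S^3$ into a sum of $g$ two-bridge knots. Such twists cannot change the homotopy classes of the bands in a general $Y$. What we add is the use of large surgeries in their place, which works in every homology sphere and covers bounding pair maps as well.
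\end{rmk}

\begin{rmk}
Two-bridge knots also appear in recent work of Yu \cite{Yu}, who shows that $d$ can be unbounded on the powers of a product of two separating twists.
\end{rmk}

\subsection{Outline} Section~\ref{sec:background} translates the problem into Dehn surgery and lists the facts we use from Heegaard Floer homology. Section~\ref{sec:proofs} contains the proof of Theorem~\ref{thm:powers}.

\section{Background}\label{sec:background}
All manifolds are smooth and oriented. A homology sphere is an integral one unless we say otherwise.

\subsection{The Torelli group}\label{sec:torelli}
Write $T_a$ for the Dehn twist about a simple closed curve $a\subset S$. It is a \emph{separating twist} if $a$ separates $S$. A \emph{bounding pair map} is a product $T_aT_b^{-1}$, where $a$ and $b$ are disjoint non-separating curves whose union separates $S$. The twist about the boundary of a disk is trivial. So, after removing a disk in the separating case, we can write a map $\psi$ of either kind as $T_aT_b^{-1}$, where $a\cup b$ is the boundary of a connected subsurface of genus $k_\psi$.

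\subsection{Dehn twists and Dehn surgeries}\label{sec:surgery}
Let $F$ be a compact connected surface with two boundary components $a,b$ in the interior of a $3$-manifold $M$. Let $\mu_a,\mu_b$ be their meridians and $\lambda_a,\lambda_b$ the longitudes given by $F$. For $n\in\Z$, define $M(F,n)$ to be the result of surgery on $a\cup b$ with slopes
\[
\mu_a-n\lambda_a \qquad\text{and}\qquad \mu_b+n\lambda_b .
\]
Reversing orientation gives $-M(F,n)=(-M)(F,-n)$.

If $F$ lies in a closed surface $S$, then Lickorish's description of Dehn twists as surgeries \cite{Lic} says that
\begin{equation}\label{eq:lickorish}
M(F,n)=M_{S,\,(T_aT_b^{-1})^n}.
\end{equation}
The opposite sign convention replaces $n$ by $-n$, which will not matter. In particular, \emph{if $F$ is an annulus then $M(F,n)\cong M$}, because $F$ lies in the torus $\partial(F\times I)$, on which $T_a=T_b$. This is the familiar annulus twist; see \cite{Oso} and \cite[Section 4]{AKL}. We also need the standard fact that these surgeries preserve linking numbers.

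\begin{lem}\label{lem:linking}
If $Y$ is a homology sphere, then so is $Y(F,n)$. Disjoint knots $x,y\subset Y\setminus F$ have the same linking number in $Y$ and in $Y(F,n)$.
\end{lem}
\begin{proof}
Orient $a$ and $b$ so that $\partial F=a-b$. The group $H_1(Y\setminus(a\cup b\cup y))$ is free on $\mu_a,\mu_b,\mu_y$. A curve that misses $F$ links $a$ and $b$ equally. The curves $\lambda_a,\lambda_b$ are homologous along $F$ and can be pushed off $F$. Hence there are integers $u,v,w$ with
\[
[x]=u(\mu_a+\mu_b)+\lk_Y(x,y)\mu_y,\qquad \lambda_a=\lambda_b=v(\mu_a+\mu_b)+w\mu_y .
\]
The surgery imposes the relations $\mu_a=n\lambda_a$ and $\mu_b=-n\lambda_b$, which are equivalent to $\mu_a+\mu_b=0$ and $\mu_a=nw\mu_y$. Thus $H_1(Y(F,n)\setminus y)$ is infinite cyclic on $\mu_y$, and in this group $[x]=\lk_Y(x,y)\mu_y$. Both claims follow.
\end{proof}

\subsection{3-manifold invariants}\label{sec:floer}
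We use coefficients in $\F=\Z/2\Z$. For a rational homology sphere $M$ and $\ft\in\spinc(M)$, the image of $HF^\infty(M,\ft)$ in $HF^+(M,\ft)$ is a copy of $\F[U,U^{-1}]/U\F[U]$, called the \emph{tower}. It has exactly one non-zero element killed by $U$, and $d(M,\ft)$ is the degree of that element.

The \emph{trace} of a framed link in $M$ is the cobordism $W\colon M\to M'$ obtained by attaching $2$-handles to $M\times I$ along the link. In what follows $M'$ is also a rational homology sphere. Each $\fs\in\spinc(W)$ induces a $U$-equivariant map $\Phi_{W,\fs}$ on $HF^+$ that sends the tower into the tower. We use the following results of Ozsv\'ath and Szab\'o.

\begin{enumerate}[label=(HF\arabic*),leftmargin=*,itemsep=3pt]
\item\label{hf:sum} The $d$-invariant changes sign under orientation reversal and is additive under connected sum \cite[Proposition 4.2, Theorem 4.3]{OSabs}.

\item\label{hf:definite} If a trace $W\colon M\to M'$ is negative definite, then $\Phi_{W,\fs}$ has degree $\Delta(W,\fs)=\frac14(c_1(\fs)^2+b_2(W))$, and
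\[
d(M,\fs|_M)+\Delta(W,\fs)\le d(M',\fs|_{M'})
\]
\cite[Theorem 9.6 and its proof]{OSabs}. We call $\fs$ \emph{sharp} if equality holds.

\item\label{hf:triangle} (Exact triangle.) Given a knot in $M$ with meridian $\mu$ and a longitude $\lambda$, let $W_j\colon M\to M_j$ be the trace for the framing $\lambda-j\mu$. Then
\[
HF^+(M_j)\longrightarrow HF^+(M)\longrightarrow HF^+(M_{j+1})
\]
is exact, where the maps are those of $-W_j$ and $W_{j+1}$, summed over $\spinc$ structures \cite[Theorem 9.12]{OSprop}, \cite[Section 3]{OSabs}.

\item\label{hf:adjunction} (Adjunction inequality.) If a trace $W$ contains a closed connected surface $\Sigma$ of positive genus with $\Sigma\cdot\Sigma>2g(\Sigma)-2$, then every $\Phi_{W,\fs}$ is zero \cite[proof of Theorem 1.5]{OSfour}; see also \cite[Proposition 2.1]{LS}.

\item\label{hf:zero} If $0$-surgery on a knot in a homology sphere $P$ yields $S^3_0(K)$, then $d(P)\le d(S^3_{-1}(K))$. This combines the two relations
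\[
d(P)\le d_{-1/2}(S^3_0(K))+\tfrac12=d(S^3_{-1}(K))
\]
of \cite[Propositions 4.11 and 4.12]{OSabs}.

\item\label{hf:alternating} If $K\subset S^3$ is alternating, then $d(S^3_{-1}(K))=2\max\{0,\lceil\sigma(K)/4\rceil\}$. This is \cite[Corollary 1.5]{OSalt} applied to the mirror of $K$.
\end{enumerate}

\section{Proofs of the word length bounds}\label{sec:proofs}
The theorems follow from an estimate for a power of a single generator.

\begin{prop}\label{prop:one}
Let $F$ be a connected surface of genus $m$ with two boundary components in a homology sphere $Y$. Then for all $n\in\Z$,
\[
|d(Y(F,n))-d(Y)|\le 2\left\lceil\frac m2\right\rceil .
\]
\end{prop}

We first check the upper bound for some standard surfaces. Given $\tau\in\Z^{2m+1}$, let $B_i\subset S^3$ be an unknotted annulus with $\tau_i$ full twists. Plumb $B_{2i-1}$ to $B_{2i}$ for $1\le i\le m$. Place these $m$ plumbings and $B_{2m+1}$ in disjoint balls, and let $F_\tau\subset S^3$ be their boundary connected sum. This surface is a disk with $2m+1$ bands, the $i$th of which has $\tau_i$ full twists. It has genus $m$ and two boundary components $a,b$.

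\begin{lem}\label{lem:model}
For all $\tau$ and $n$, we have $d(S^3(F_\tau,n))\le 2\lceil m/2\rceil$.
\end{lem}
\begin{proof}
Let $K$ be the curve in the interior of $F_\tau$ that cuts off the $m$ plumbings, so that $K$, $a$ and $b$ bound a pair of pants. The boundary of each plumbing is a two-bridge knot or an unknot, and $K$ is the connected sum of these. So $K$ is alternating, and $|\sigma(K)|\le 2g(K)\le 2m$.

The framing of $K$ given by $F_\tau$ is the Seifert framing. In $S^3_0(K)$, the pair of pants therefore caps off to an annulus, which induces the same framings on $a$ and $b$ as $F_\tau$ does. Hence the surgeries on $a$ and $b$ leave $S^3_0(K)$ unchanged. Performing them before the surgery on $K$, we see that $S^3_0(K)$ is a surgery on a knot in the homology sphere $S^3(F_\tau,n)$. The coefficient is $0$, since the first homology is infinite. By \ref{hf:zero} and \ref{hf:alternating},
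\[
d(S^3(F_\tau,n))\le d(S^3_{-1}(K))\le 2\left\lceil\frac{2m}{4}\right\rceil. \qedhere
\]
\end{proof}

The next lemma is a form of the well-known principle that large surgeries determine the Floer homology of the ambient manifold. We prove it by using the adjunction inequality to split the exact triangle, as in \cite{LS}.

\begin{lem}\label{lem:sharp}
Every link in a homology sphere $Y$ has a framing such that its trace $W\colon Y\to Z$ is negative definite, $|H_1(Z)|$ is odd, and $W$ carries a sharp $\spinc$ structure.
\end{lem}
\begin{proof}
We attach the handles one at a time. Stacking cobordisms along rational homology spheres preserves negative definiteness and adds the degrees $\Delta$. So it suffices to consider a knot in a manifold $M$ with $|H_1(M)|$ odd, together with some $\ft\in\spinc(M)$. In the notation of \ref{hf:triangle}, we must find $j$ such that $W_{j+1}$ is negative definite, $|H_1(M_{j+1})|$ is odd, and $\ft$ has a sharp extension over $W_{j+1}$.

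Fix a connected rational Seifert surface $R$ of positive genus in the knot exterior. Its boundary consists of coherently oriented parallel curves with total class $p\lambda+q\mu$, where $p>0$. Take $j$ large enough that $r=pj+q$ is positive, and note that
\[
[\partial R]=p(\lambda-j\mu)+r\mu .
\]
Thus $|H_1(M_j)|=\frac rp|H_1(M)|=(j+\frac qp)|H_1(M)|$, whose parity alternates with $j$. Moreover, in the $3$-sphere bounding the $2$-handle of $W_j$, the link $\partial R$ is a $(p,\pm r)$ torus link. Its usual Seifert surface has Euler characteristic $p+r-pr$. Capping off $R$ with this surface gives a closed surface $\Sigma\subset W_j$. It runs $p$ times over a handle of rational framing $-r/p$, so
\[
\Sigma\cdot\Sigma=-pr \qquad\text{and}\qquad 2g(\Sigma)-2=pr-\bigl(r+p+\chi(R)\bigr).
\]
In particular $W_j$ is negative definite, and likewise $W_{j+1}$.

Now choose such a $j$ with $r+p+\chi(R)>0$ and $|H_1(M_{j+1})|$ odd. In $-W_j$ the surface $\Sigma$ has square $pr>2g(\Sigma)-2$. By \ref{hf:adjunction}, the first map in \ref{hf:triangle} vanishes, so the second is injective. Let $\theta$ be the bottom element of the tower in $HF^+(M,\ft)$. Then $\Phi_{W_{j+1},\fs}(\theta)\ne0$ for some $\fs$ extending $\ft$. This element lies in the tower and is killed by $U$, so its degree is $d(M_{j+1},\fs|_{M_{j+1}})$. Its degree is also $d(M,\ft)+\Delta(W_{j+1},\fs)$, so $\fs$ is sharp.
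\end{proof}

We can now compare an arbitrary surface with a standard one.

\begin{proof}[Proof of Proposition~\ref{prop:one}]
\emph{Step 1: choosing a link.} Let $H_0\subset S^3$ be a regular neighborhood of the untwisted surface $F_0$. It is a handlebody with one $1$-handle for each band; let $D_i$ be the cocore disk of the $i$th. Push the cores of the annuli $B_i$ out to $\partial H_0$ to form a link $L_0$. Here we view each plumbing as a neighborhood of a meridian and a longitude in a standard torus, and push the meridian inward and the longitude outward. The $i$th component of $L_0$ crosses $D_i$ once and misses the other cocores, and the components bound disjoint disks outside $H_0$.

Let $H\subset Y$ be a regular neighborhood of $F$, and identify $(H,F)$ with $(H_0,F_0)$ by an orientation-preserving diffeomorphism. Then $L_0$ becomes a link in $Y$. A full twist of $H$ along $D_i$ preserves the isotopy class of this link, and changes the framing that $\partial H$ induces on its $i$th component by $\pm1$. So there is a product $\delta$ of such twists for which $L=\delta(L_0)$, framed by $\partial H$, satisfies the conclusion of Lemma~\ref{lem:sharp}. Let $W\colon Y\to Z$ be its trace and $\fs$ a sharp $\spinc$ structure on $W$.

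The embedding $\delta^{-1}\colon H\to H_0\subset S^3$ takes $L$ to $L_0$. Since it only inserts full twists into the bands, it takes $F$ to some $F_\tau$. Put
\[
Y'=Y(F,n)\qquad\text{and}\qquad P=S^3(F_\tau,n).
\]

\emph{Step 2: surgery on $L$ in $Y'$ gives $Z\#P$.} Write $Y=E\cup H$ and $Y'=E\cup H'$, where $E$ is the exterior of $H$ and $H'=H(F,n)$. For $X=E,H,H'$, let $X[L]$ be the result of attaching $3$-dimensional $2$-handles to $X$ along $L$. In $H[L]$ the $2$-handles cancel the $1$-handles. The disks bounded by $L_0$ therefore extend $\delta^{-1}$ to an embedding of $H[L]$ as a ball in $S^3$ containing $F_\tau$. It follows that $H'[L]$ is $P$ with a ball removed.

Surgery on $L$ with the framing from $\partial H$ attaches a $2$-handle along each component to both sides of $\partial H$, as one sees by cutting each surgery solid torus along two meridian disks. So the surgeries on $L$ in $Y$ and in $Y'$ are, respectively,
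\[
E[L]\cup H[L]=Z\qquad\text{and}\qquad E[L]\cup H'[L]=Z\#P .
\]

\emph{Step 3: comparing the traces.} Let $W'\colon Y'\to Z\#P$ be the trace of $L\subset Y'$. By Lemma~\ref{lem:linking}, $L$ has the same linking matrix $Q$ in $Y$ and $Y'$, so $W'$ is negative definite. On either trace, $\spinc$ structures correspond to integer vectors $\xi$ with $\xi_i\equiv Q_{ii}\pmod 2$. Under this correspondence $c_1$ is Poincar\'e dual to $\sum\xi_iC_i$, where the $C_i$ are the cocores of the $4$-dimensional $2$-handles, and $c_1^2=\xi^TQ^{-1}\xi$. Let $\fs'\in\spinc(W')$ have the same vector as $\fs$. Then $\Delta(W',\fs')=\Delta(W,\fs)$; call this number $\Delta$.

On $E[L]$, both $c_1(\fs)$ and $c_1(\fs')$ are dual to $\sum\xi_i(\partial C_i\cap E[L])$. The group $H^2(E[L])\cong H^2(Z)$ has odd order, so $\fs$ and $\fs'$ agree on $E[L]$. Hence the restriction of $\fs'$ to $Z\#P$ is the connected sum of $\fs|_Z$ with the unique $\spinc$ structure on $P$. Applying \ref{hf:definite} and \ref{hf:sum} to $W'$, and then the sharpness of $\fs$, we obtain
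\[
d(Y')+\Delta\ \le\ d(Z,\fs|_Z)+d(P)\ =\ d(Y)+\Delta+d(P).
\]
By Lemma~\ref{lem:model}, $d(Y')-d(Y)\le d(P)\le 2\lceil m/2\rceil$. The same inequality for $-Y$ and $-n$ gives $d(Y)-d(Y')\le 2\lceil m/2\rceil$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:powers} and~\ref{thm:main}]
Regluing along $S$ by $\psi_1^{n_1}\cdots\psi_N^{n_N}$ is the same as regluing along $N$ parallel copies of $S$, with one factor on each copy. Do this one copy at a time. By Section~\ref{sec:torelli} and \eqref{eq:lickorish}, the $i$th step replaces a manifold $M$ by $M(F,n_i)$, where $F$ has genus $k_{\psi_i}$. By Lemma~\ref{lem:linking}, every manifold in this sequence is a homology sphere. Proposition~\ref{prop:one} shows that the $i$th step changes $d$ by at most $2\lceil k_{\psi_i}/2\rceil$, and summing gives Theorem~\ref{thm:powers}. For Theorem~\ref{thm:main}, take $N=\|\phi\|_A$, $\psi_i\in A$ and $n_i=\pm1$.
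\end{proof}

\end{document}
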